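\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\skp}{skip}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\emp}{empty}
\DeclareMathOperator{\inv}{inv}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\hPsi}{\widehat\Psi}

\title[A short proof of the signed multiline queue formula]
{A short proof of the signed multiline queue formula for
interpolation Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2025, Ben Dali and Williams expressed the interpolation Macdonald
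polynomials of Knop and Sahi, along with the interpolation ASEP
polynomials that refine them, as generating functions of
\emph{signed multiline queues}. We give a short proof of their theorem.
Summed over signs and pairings, the weight of a signed layer factors into
binomials, one for each lower ball, and each term of a binomial compares
labels with a single threshold. The compatibility of signed layers with
the Hecke algebra then reduces to three one-line identities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Interpolation polynomials}
The \emph{Macdonald polynomials} $P_\lambda$ \cite{Mac} can be computed
from tableaux \cite{HHL}, from matrix products \cite{CdGW}, and from
multiline queues \cite{CMW}. Knop \cite{Knop} and Sahi \cite{Sahi} found
that they are the leading terms of inhomogeneous polynomials determined by
their zeros, now called \emph{interpolation Macdonald polynomials}.
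Okounkov \cite{Ok} gave a tableau formula for these, and Ben Dali and
Williams \cite{BDW} gave a formula in terms of signed multiline queues.
The purpose of this paper is to prove the latter formula in a simpler way.

Fix $n\ge1$. Polynomials are in $x=(x_1,\dots,x_n)$ and have coefficients
in $\QQ(q,t)$, and throughout the paper
\[
c:=t^{1-n}.
\]
For a composition $\nu\in\NN^n$, let $|\nu|$ be the sum of its entries and
$S_n(\nu)$ the set of its rearrangements. The \emph{node} of $\nu$ is the
point $\widetilde\nu$ with coordinates
\[
\widetilde\nu_i:=q^{\nu_i}t^{-k_i(\nu)},\qquad
k_i(\nu):=\#\{j<i:\nu_j>\nu_i\}+\#\{j>i:\nu_j\ge\nu_i\}.
\]

\begin{thm}[{\cite[Theorems 2.4 and 3.9]{Knop}, \cite{Sahi}}]\label{thm:KS}
Let $\mu\in\NN^n$ be a composition and $\lambda\in\NN^n$ a partition.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Exactly one polynomial $E^*_\mu$ of degree at most $|\mu|$ has
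coefficient $1$ on $x^\mu$ and vanishes at $\widetilde\nu$ for all
compositions $\nu\ne\mu$ with $|\nu|\le|\mu|$. Its top homogeneous part is
the nonsymmetric Macdonald polynomial $E_\mu$.
\item Exactly one symmetric polynomial $P^*_\lambda$ of degree at most
$|\lambda|$ has coefficient $1$ on $x^\lambda$ and vanishes at
$\widetilde\nu$ for all partitions $\nu\ne\lambda$ with
$|\nu|\le|\lambda|$. Its top homogeneous part is $P_\lambda$.
\end{enumerate}
\end{thm}

Our conventions are those of \cite{BDW,CMW}. To pass to those of
\cite{Knop}, reverse the order of the variables and of the entries of each
composition.

Let $s_i$ exchange the $i$th and $(i+1)$st variables, or entries of a
word. The \emph{Hecke operators} are
\begin{equation}\label{eq:T}
T_i:=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i),\qquad 1\le i<n.
\end{equation}
They satisfy the braid relations, so we may put
$T_\sigma:=T_{i_1}\cdots T_{i_p}$ for any reduced word
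$\sigma=s_{i_1}\cdots s_{i_p}$.

\begin{definition}
Let $\lambda$ be a partition, let $\mu\in S_n(\lambda)$, and let
$\sigma_\mu$ be the permutation of least length that carries $\lambda$ to
$\mu$. The \emph{ASEP polynomial} and the \emph{interpolation ASEP
polynomial} indexed by $\mu$ are
\[
f_\mu:=T_{\sigma_\mu}E_\lambda
\qquad\text{and}\qquad
f^*_\mu:=T_{\sigma_\mu}E^*_\lambda .
\]
\end{definition}

\subsection{Multiline queues and signed multiline queues}
Multiline queues go back to Ferrari and Martin \cite{FM,Martin}. We use
the version of \cite{CMW} and its signed extension from \cite{BDW}.

A \emph{row} is a word of $n$ integers. We picture a nonzero entry as a
\emph{ball} with that label, and a zero as a \emph{hole}. A \emph{layer}
consists of an upper row, a lower row, and an injective pairing of every
upper ball with a lower ball whose label has the same absolute value. A
pairing is \emph{trivial} if its two balls share a column. A nontrivial
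pairing is drawn as a \emph{strand} that moves to the right from the upper
ball until it reaches the lower one. The strand \emph{wraps} if it has to
pass from column $n$ to column $1$.

\begin{definition}\label{def:layers}
A layer is \emph{classic} if all its labels are positive and each upper
ball lies above a hole, above a larger label, or above its own partner.

A layer is \emph{signed} if its lower labels are positive, the absolute
values of its upper row form a rearrangement of its lower row, no strand
wraps, and the following hold for every $a>0$:
\begin{itemize}
\item an upper ball labeled $a$ lies above a label greater than $a$ or
above its own partner;
\item an upper ball labeled $-a$ lies above a hole or above a label at
most $a$.
\end{itemize}
\end{definition}

\begin{definition}
Let $\mu\in\NN^n$ have largest entry $L$, and let $\mu^{(r)}$ be obtained
from $\mu$ by changing all entries less than $r$ to $0$.

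A \emph{multiline queue of type $\mu$} is a stack of rows $1,\dots,L$,
numbered upward. Row $1$ is $\mu$, row $r$ belongs to $S_n(\mu^{(r)})$,
and consecutive rows are joined by a classic layer.

A \emph{signed multiline queue of type $\mu$} is a stack of rows
$1,1',\dots,L,L'$. Again row $1$ is $\mu$ and row $r$ belongs to
$S_n(\mu^{(r)})$. Row $r'$ is joined to row $r$ by a signed layer, and for
$r\ge2$, row $r$ is joined to the absolute values of row $(r-1)'$ by a
classic layer.
\end{definition}

\subsection{The combinatorial formulas}
The pairings in a layer are placed one at a time, by decreasing absolute
value of the label. Ties are broken by reading the upper balls from right
to left, except that in a classic layer the trivial pairings of a given
label precede the nontrivial ones. For a nontrivial pairing $p$, let
$\free(p)$ be the number of lower balls that are unpaired just before $p$
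is placed. Let $\skp(p)$ be the number of those balls that lie strictly
between the two ends of the strand, and let $\emp(p)$ be the number of
lower holes strictly between its ends.

\begin{definition}\label{def:weights}
A trivial pairing has weight $1$. A nontrivial pairing $p$ with label $a$,
in a classic layer whose upper row is row $r$, has weight
\[
\frac{(1-t)\,t^{\skp(p)}}{1-q^{a-r+1}t^{\free(p)}},
\qquad\text{multiplied by $q^{a-r+1}$ if $p$ wraps.}
\]
A nontrivial pairing $p$ in a signed layer has weight
$\pm(1-t)\,t^{\skp(p)+\emp(p)}$, with the sign of its upper ball.

In a multiline queue, each ball in column $i$ has weight $x_i$. In a
signed multiline queue, a ball in row $r'$ and column $i$ has weight $x_i$
if it is positive and $-c\,q^{r-1}$ if it is negative, and the balls in
unprimed rows have weight $1$.

The weight of a queue is the product of the weights of its balls and
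pairings. We write $F_\mu$ for the total weight of the multiline queues of
type $\mu$, and $F^*_\mu$ for that of the signed multiline queues of type
$\mu$. For $\mu=(0,\dots,0)$ both are $1$.
\end{definition}

\begin{thm}[{\cite[Proposition 1.10, Theorems 1.11 and 1.25]{CMW}}]
\label{thm:CMW}
For a partition $\lambda$, we have $F_\lambda=E_\lambda$ and
$\sum_{\mu\in S_n(\lambda)}F_\mu=P_\lambda$. For a composition $\mu$,
\begin{equation}\label{eq:exchange}
T_iF_\mu=F_{s_i\mu}\ \text{ if }\mu_i>\mu_{i+1},
\qquad
T_iF_\mu=tF_\mu\ \text{ if }\mu_i=\mu_{i+1}.
\end{equation}
\end{thm}

Each letter of a reduced word for $\sigma_\mu$ moves a larger entry to the
right of a smaller one, so it follows that $f_\mu=F_\mu$. The
interpolation analogue is the theorem that we reprove.

\begin{thm}[Main theorem; {\cite[Theorem 1.15]{BDW}}]\label{thm:main}
For every composition $\mu\in\NN^n$ and every partition $\lambda\in\NN^n$,
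\[
f^*_\mu=F^*_\mu
\qquad\text{and}\qquad
P^*_\lambda=Z^*_\lambda:=\sum_{\nu\in S_n(\lambda)}F^*_\nu .
\]
\end{thm}

\subsection{Comparison with earlier work}
The only earlier proof that we know is the one in \cite{BDW}, and we keep
its outline. One first treats \emph{packed} compositions, whose zeros all
come last, then moves the zeros with Hecke operators, and finally inducts
on the number of rows. Most of the work in \cite{BDW} is in the middle
step. There the ASEP polynomials are extended to signed compositions, the
action of $T_i$ on them is found in nine cases and carried over to an
auxiliary family, and signed layers are shown by diagrammatic arguments to
satisfy a recurrence with eleven cases.

We replace all of this by two observations. The first is that the sum over
the signs and pairings of a signed layer is an explicit product of
binomials (Proposition~\ref{prop:product}). The second is that, once the
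holes of the upper row are given the label $\infty$, each term of a
binomial only asks whether a label exceeds a given threshold. Thus $T_i$
has to be computed in just three situations (Lemma~\ref{lem:local}), and
no signed compositions or bijections between diagrams are needed. The
packed case \cite[Theorem 3.3]{BDW} also becomes shorter, because Knop's
raising formula supplies the linear factors at once. The remaining factor
is identified by extra vanishing, as in \cite{BDW}.

Several of the ideas have precedents. The map $\Psi$ of
Section~\ref{sec:background} is due to Knop \cite[Section 5]{Knop}. When
the labels are distinct, a layer with given rows has at most one pairing,
and in that case Ben Dali and Williams carried out the sum over signs in
\cite[Section 2.3]{BDW2}. Reading a queue one column at a time is the
viewpoint of matrix products \cite{CdGW} and vertex models \cite{ANP}. In
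that language, Lemma~\ref{lem:local} plays the part of the Yang--Baxter
equation, and the use of thresholds is a form of color merging \cite{BW}.
We use no theorem about vertex models and no result of \cite{BDW,BDW2}.
The results quoted without proof are Theorems~\ref{thm:KS},
\ref{thm:CMW} and~\ref{thm:Knop}, all of which are also used in
\cite{BDW}.

\medskip
Section~\ref{sec:background} collects the background. In
Section~\ref{sec:packed} we derive a recursion for $f^*_\mu$ when $\mu$ is
packed, and in Section~\ref{sec:general} we extend it to all $\mu$.
Section~\ref{sec:proof} matches this recursion with signed layers and
concludes the proof of Theorem~\ref{thm:main}.

\section{Background on interpolation polynomials}\label{sec:background}

\subsection{Hecke operators and nodes}
The operator $T_i$ preserves homogeneous polynomials of each degree, and
it commutes with multiplication by any polynomial symmetric in
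$x_i,x_{i+1}$. For every polynomial $u$,
\begin{equation}\label{eq:Hecke}
T_i(u+T_iu)=t\,(u+T_iu),
\qquad
T_i(x_i\,T_iu)=t\,x_{i+1}u .
\end{equation}
Indeed, it suffices to check $u=1$ and $u=x_i$, using $T_i1=t$,
$T_ix_i=x_{i+1}$ and $T_ix_{i+1}=tx_i+(t-1)x_{i+1}$. The first relation
shows that $T_i$ is invertible.

The number $k_i(\nu)$ counts the positions that come before $i$ when the
positions are sorted by decreasing entry, with ties read from right to
left. This description gives the following facts.
\begin{enumerate}[label=(N\arabic*)]
\item The coordinates of $\widetilde\nu$ are distinct, and rearranging
$\nu$ rearranges them.
\item If $\nu_i\ne\nu_{i+1}$, then $s_i\widetilde\nu=\widetilde{s_i\nu}$.
If $\nu_i=\nu_{i+1}$, then $t\widetilde\nu_i=\widetilde\nu_{i+1}$.
\item If $\nu_i$ is the leftmost zero of $\nu$, then $\widetilde\nu_i=c$.
\item If $\nu_1>0$, then the node of $(\nu_2,\dots,\nu_n,\nu_1-1)$ is
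$(\widetilde\nu_2,\dots,\widetilde\nu_n,\widetilde\nu_1/q)$.
\end{enumerate}

\subsection{From homogeneous to interpolation polynomials}
We need two more results of Knop. The second is a weak form of his
\emph{extra vanishing} theorem.

\begin{thm}[{\cite[Theorems 2.2 and 4.5]{Knop}}]\label{thm:Knop}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any values at the nodes $\widetilde\nu$ with $|\nu|\le d$ are taken
by a unique polynomial of degree at most $d$.
\item If $E^*_\mu(\widetilde\nu)\ne0$, then there is a permutation $\pi$
with $\mu_i\le\nu_{\pi(i)}$ for all $i$.
\end{enumerate}
\end{thm}

Let $u$ be homogeneous of degree $d$. By part (a), there is a unique way
to add terms of lower degree to $u$ so that the result vanishes at all
$\widetilde\nu$ with $|\nu|<d$. Call the result $\Psi u$, and put
\[
\hPsi u:=q^d\,(\Psi u)(x/q).
\]
Then $\hPsi u$ is the unique polynomial that differs from $u$ by terms of
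lower degree and vanishes at all $q\widetilde\nu$ with $|\nu|<d$. Both
$\Psi$ and $\hPsi$ are linear in each degree.

\begin{lem}\label{lem:Psi}
The maps $\Psi$ and $\hPsi$ commute with every $T_i$. Moreover,
\[
f^*_\mu=\Psi F_\mu,\qquad
P^*_\lambda=\sum_{\mu\in S_n(\lambda)}f^*_\mu,\qquad\text{and}\qquad
T_if^*_\mu=f^*_{s_i\mu}\ \text{ if }\mu_i>\mu_{i+1}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:T}, (N1) and (N2), the value of $T_iv$ at $\widetilde\nu$ is
a linear combination of $v(\widetilde\nu)$ and $v(\widetilde{s_i\nu})$,
for any polynomial $v$. So if $u$ is homogeneous of degree $d$, then
$T_i\Psi u$ vanishes at the nodes with $|\nu|<d$. It differs from $T_iu$
by terms of lower degree, and hence equals $\Psi T_iu$. The claim for
$\hPsi$ follows because $T_i$ commutes with the substitution
$x\mapsto x/q$.

Theorem~\ref{thm:KS} gives $E^*_\lambda=\Psi E_\lambda$, so
$f^*_\mu=\Psi f_\mu=\Psi F_\mu$. Together with (N1) and the symmetry of
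$P^*_\lambda$, it also gives $P^*_\lambda=\Psi P_\lambda$. The last two
assertions now follow by applying $\Psi$ to Theorem~\ref{thm:CMW}.
\end{proof}

\section{A recursion for packed compositions}\label{sec:packed}

In this section and the next, $\lambda$ is a fixed partition with $k$
nonzero parts. For $\kappa\in S_n(\lambda)$, put
\[
x_\kappa:=\prod_{i:\,\kappa_i>0}x_i,
\qquad
\inv\kappa:=\#\{(j,i):j<i,\ \kappa_j=0<\kappa_i\},
\]
and let $\bar\kappa$ be the word obtained from $\kappa$ by changing each
$0$ to $\infty$. We call $\kappa$ \emph{packed} if $\inv\kappa=0$. The
balls in row $1$ contribute the factor $x_\kappa$ to $F_\kappa$, so we may
define
\begin{equation}\label{eq:g}
g_\kappa:=t^{-\inv\kappa}\,\hPsi(F_\kappa/x_\kappa).
\end{equation}
These polynomials obey the relations \eqref{eq:exchange}, but with holes
regarded as the largest label.

\begin{lem}\label{lem:g}
We have $T_ig_\kappa=g_{s_i\kappa}$ if $\bar\kappa_i>\bar\kappa_{i+1}$,
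and $T_ig_\kappa=t\,g_\kappa$ if $\bar\kappa_i=\bar\kappa_{i+1}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Psi} we may omit $\hPsi$ from \eqref{eq:g}. If
$\kappa_i$ and $\kappa_{i+1}$ are both zero or both positive, then $s_i$
changes neither $x_\kappa$ nor $\inv\kappa$, and the claim is
\eqref{eq:exchange}.

The remaining case is $\kappa_i=0<\kappa_{i+1}$. Put
$u=F_{s_i\kappa}/x_{s_i\kappa}$ and $v=F_\kappa/x_\kappa$. The relation
$T_iF_{s_i\kappa}=F_\kappa$ and \eqref{eq:Hecke} give
\[
T_i(x_iu)=x_{i+1}v=t^{-1}T_i(x_i\,T_iv).
\]
Hence $T_iv=tu$. This is the claim, since $\inv\kappa=\inv(s_i\kappa)+1$.
\end{proof}

\begin{prop}\label{prop:packed}
If $\mu\in S_n(\lambda)$ is packed, then
$f^*_\mu=(x_1-c)\cdots(x_k-c)\,g_\mu$.
\end{prop}

\begin{proof}
Every packed $\mu$ is reached from $\lambda$ by swaps $s_i$ with $i<k$,
each moving a larger entry to the right of a smaller one. For $i<k$ the
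operator $T_i$ commutes with $(x_1-c)\cdots(x_k-c)$. By
Lemmas~\ref{lem:Psi} and~\ref{lem:g}, it is therefore enough to treat
$\mu=\lambda$, where $f^*_\lambda=E^*_\lambda$.

Let $\eta=(0,\dots,0,\lambda_1-1,\dots,\lambda_k-1)\in\NN^n$ and
$d=|\eta|=|\lambda|-k$. We first show that
\begin{equation}\label{eq:raise}
E^*_\lambda=(x_1-c)\cdots(x_k-c)\,Q,
\qquad
Q:=q^dE^*_\eta(x_{k+1},\dots,x_n,x_1/q,\dots,x_k/q).
\end{equation}
This is an iterate of Knop's raising formula \cite[Corollary 2.5]{Knop},
and it can be checked directly. The right side has degree $|\lambda|$ and
coefficient $1$ on $x^\lambda$. Let $\nu\neq\lambda$ with
$|\nu|\le|\lambda|$. If one of $\nu_1,\dots,\nu_k$ is zero, then a linear
factor vanishes at $\widetilde\nu$ by (N3). Otherwise (N4) gives
$Q(\widetilde\nu)=q^dE^*_\eta(\widetilde\rho)$ for
$\rho=(\nu_{k+1},\dots,\nu_n,\nu_1-1,\dots,\nu_k-1)$, and this is zero
because $\rho\ne\eta$ and $|\rho|\le|\eta|$. So \eqref{eq:raise} holds by
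Theorem~\ref{thm:KS}.

By \eqref{eq:raise}, the top homogeneous part of $Q$ is
$F_\lambda/x_\lambda$. To conclude that $Q=g_\lambda$, we must show that
$Q(q\widetilde\rho)=0$ whenever $|\rho|<d$. The point $q\widetilde\rho$ is
the node of $\rho+(1,\dots,1)$. No permutation $\pi$ satisfies
$\lambda_i\le\rho_{\pi(i)}+1$ for all $i$, since summing over $i\le k$
would give $d\le|\rho|$. Thus $E^*_\lambda(q\widetilde\rho)=0$ by
Theorem~\ref{thm:Knop}(b). No coordinate of $q\widetilde\rho$ equals $c$,
so $Q(q\widetilde\rho)=0$.
\end{proof}

\section{A recursion for arbitrary compositions}\label{sec:general}

For a \emph{threshold} $\ell\in\NN$ and a label
$a\in\{1,2,\dots\}\cup\{\infty\}$, put
\[
\theta_\ell(a,y):=
\begin{cases}
y&\text{if }a\le\ell,\\
c&\text{if }a>\ell.
\end{cases}
\]
Given $\mu,\kappa\in S_n(\lambda)$, define
\begin{align}
e_\ell(i)&:=\#\{j<i:\bar\kappa_j>\ell\}-\#\{j<i:\mu_j>\ell\},
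\label{eq:e}\\
W_\mu^\kappa&:=\prod_{i:\,\mu_i>0}
\Bigl(t^{e_{\mu_i}(i)}\,\theta_{\mu_i}(\bar\kappa_i,x_i)
-t^{e_{\mu_i-1}(i)}\,\theta_{\mu_i-1}(\bar\kappa_i,x_i)\Bigr).
\label{eq:W}
\end{align}
In \eqref{eq:e}, the holes of $\kappa$ count as $\infty$, while those of
$\mu$ count as $0$.

\begin{thm}\label{thm:recursion}
For every $\mu\in S_n(\lambda)$,
\[
f^*_\mu=\sum_{\kappa\in S_n(\lambda)}W_\mu^\kappa\,g_\kappa .
\]
\end{thm}

The proof rests on the following identity, in which $[A]$ is $1$ if $A$
holds and $0$ if not.

\begin{lem}\label{lem:local}
Let $O\subseteq S_n(\lambda)$ be an orbit of $s_i$, and let $\ell\in\NN$.
Then
\[
T_i\sum_{\kappa\in O}\theta_\ell(\bar\kappa_i,x_i)\,g_\kappa
=\sum_{\kappa\in O}t^{[\bar\kappa_i>\ell]}\,
\theta_\ell(\bar\kappa_{i+1},x_{i+1})\,g_\kappa .
\]
\end{lem}

\begin{proof}
Take the element $\kappa\in O$ with $\bar\kappa_i\ge\bar\kappa_{i+1}$. Put
$u=g_\kappa$ and $G=\sum_{\tau\in O}g_\tau$. By Lemma~\ref{lem:g}, either
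$G=u$ and $T_iu=tu$, or $G=u+T_iu$. In both cases $T_iG=tG$, by
\eqref{eq:Hecke}. According to the position of the threshold, the
assertion reads
\begin{align*}
T_i(cG)&=t\,cG
&&\text{if }\bar\kappa_i\ge\bar\kappa_{i+1}>\ell,\\
T_i(x_iG)&=x_{i+1}G
&&\text{if }\ell\ge\bar\kappa_i\ge\bar\kappa_{i+1},\\
T_i(cu+x_i\,T_iu)&=t\,x_{i+1}u+c\,T_iu
&&\text{if }\bar\kappa_i>\ell\ge\bar\kappa_{i+1}.
\end{align*}
The first line is $T_iG=tG$. The other two follow from the second relation
in \eqref{eq:Hecke}, applied to $G$ and to $u$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recursion}]
We use induction on $\inv\mu$. Suppose first that $\mu$ is packed. If
$i\le k$ and $\kappa$ agrees with $\mu$ to the left of $i$, then
$e_\ell(i)=0$ for all $\ell$. The $i$th factor of \eqref{eq:W} is then
$x_i-c$ if $\kappa_i=\mu_i$, and $0$ otherwise. Hence
$W_\mu^\kappa=[\kappa=\mu]\,(x_1-c)\cdots(x_k-c)$, and
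Proposition~\ref{prop:packed} applies.

A composition that is not packed can be written as $s_i\mu$, where
$\mu_i=b>0$ and $\mu_{i+1}=0$. Then $\inv\mu<\inv(s_i\mu)$ and
$f^*_{s_i\mu}=T_if^*_\mu$. So it suffices to prove, for each orbit $O$ of
$s_i$, that
\begin{equation}\label{eq:step}
T_i\sum_{\kappa\in O}W_\mu^\kappa\,g_\kappa
=\sum_{\kappa\in O}W_{s_i\mu}^\kappa\,g_\kappa .
\end{equation}
Applying $s_i$ to $\mu$ or to $\kappa$ changes neither the numbers
$e_\ell(i)$ nor the factors of \eqref{eq:W} indexed by $j\ne i,i+1$. Let
$R$ be the product of these factors; it does not involve $x_i$ or
$x_{i+1}$. For the pair $(s_i\mu,\kappa)$ we have
$e_\ell(i+1)=e_\ell(i)+[\bar\kappa_i>\ell]$, because $(s_i\mu)_i=0$.
Therefore, for $\kappa\in O$,
\begin{align*}
W_\mu^\kappa&=R\sum_{\ell\in\{b-1,\,b\}}(-1)^{b-\ell}\,t^{e_\ell(i)}\cdot
\theta_\ell(\bar\kappa_i,x_i),\\
W_{s_i\mu}^\kappa&=R\sum_{\ell\in\{b-1,\,b\}}(-1)^{b-\ell}\,t^{e_\ell(i)}
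\cdot t^{[\bar\kappa_i>\ell]}\,\theta_\ell(\bar\kappa_{i+1},x_{i+1}).
\end{align*}
Now \eqref{eq:step} follows from Lemma~\ref{lem:local} with $\ell=b$ and
$\ell=b-1$.
\end{proof}

\begin{example}
Let $n=2$ and $\mu=(0,2)$, so that $c=1/t$. We have
$W_\mu^{(0,2)}=t(x_2-c)$ and $W_\mu^{(2,0)}=c(1-t)$. Also
$\hPsi x_1=x_1-q/t$ and $\hPsi x_2=x_2-q$, while
\[
F_{(0,2)}/x_2=x_2+\tfrac{1-t}{1-qt}\,x_1,
\qquad
F_{(2,0)}/x_1=x_1+\tfrac{q(1-t)}{1-qt}\,x_2 .
\]
Theorem~\ref{thm:recursion} gives
\[
f^*_{(0,2)}=\bigl(x_2-\tfrac1t\bigr)
\Bigl(x_2-q+\tfrac{1-t}{1-qt}\bigl(x_1-\tfrac qt\bigr)\Bigr)
+\tfrac{1-t}{t}\Bigl(x_1-\tfrac qt+\tfrac{q(1-t)}{1-qt}(x_2-q)\Bigr),
\]
in agreement with the sum over fifteen signed multiline queues in
\cite[Section 1.3]{BDW}.
\end{example}

\section{Signed layers and the proof of the main theorem}\label{sec:proof}

\subsection{A product formula for signed layers}
For $\kappa\in S_n(\mu)$, let $S_\mu^\kappa$ be the total weight of the
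signed layers with lower row $\mu$ whose upper row has absolute values
$\kappa$. The weight of such a layer includes its pairings and its upper
balls. The latter are weighted as in row $1'$, that is, by $x_i$ if
positive and by $-c$ if negative.

\begin{prop}\label{prop:product}
We have $S_\mu^\kappa=t^{-\inv\kappa}\,W_\mu^\kappa$.
\end{prop}

\begin{proof}
We build the layer from left to right. On reaching column $i$, call a
strand \emph{open} if it has started in an earlier column and has not yet
ended. Whatever choices were made so far, the number of open strands whose
label has absolute value greater than $\ell$ is
\[
m_\ell:=\#\{j<i:\kappa_j>\ell\}-\#\{j<i:\mu_j>\ell\}.
\]
We distribute the weight of a strand among the columns. Its sign goes to
the column where it starts, the factor $1-t$ goes to the column where it
ends, and each factor $t$ goes to the column of the skipped ball or hole
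that produces it. In particular, a negative ball that starts a strand
contributes $(-c)(-1)=c$, and a positive one contributes $x_i$. Write
$a=\kappa_i$ and $b=\mu_i$.

Suppose that $b=0$. Every open strand passes over the hole, and an upper
ball, if there is one, is negative and starts a strand. The column has
weight $c^{[a>0]}\,t^{m_0}$.

Suppose that $b>0$. An open strand skips the lower ball exactly when it is
placed before the pairing that uses this ball. This means that its label
is greater than $b$ in absolute value, or has absolute value $b$ and
starts to the right of that pairing's upper ball. A trivial pairing in
column $i$ therefore comes with the factor $t^{m_b}$. Otherwise one of the
$m_{b-1}-m_b$ open strands with label $\pm b$ ends here. Choosing the one
whose starting point is $j$th from the right gives $(1-t)\,t^{m_b+j-1}$,
and the sum over $j$ is
\[
N:=t^{m_b}-t^{m_{b-1}}.
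\]
By Definition~\ref{def:layers}, an upper ball is positive if $a<b$ and
negative if $a>b$. If $a=b$, it is either trivially paired, with either
sign, or negative and the start of a strand. So the total weight of the
column is
\begin{equation}\label{eq:column}
\begin{cases}
N&\text{if }a=0,\\
x_iN&\text{if }0<a<b,\\
(x_i-c)\,t^{m_b}+cN=x_i\,t^{m_b}-c\,t^{m_{b-1}}&\text{if }a=b,\\
cN&\text{if }a>b.
\end{cases}
\end{equation}

These totals do not depend on the earlier choices, and no strand is open
after column $n$ because $\kappa\in S_n(\mu)$. Hence $S_\mu^\kappa$ is the
product of the column totals. This remains true when no layer exists: the
construction then stops at a column with $a\neq b$ and no open strand
labeled $\pm b$, where $N=0$.

It remains to regroup the factors. There are as many columns with $a>0=b$
as with $a=0<b$, so we may move the factors $c$ from the former to the
latter. After this, a column with $b=0$ has weight $t^{m_0}$, and all four
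cases of \eqref{eq:column} become
\[
t^{m_b}\,\theta_b(\bar\kappa_i,x_i)
-t^{m_{b-1}}\,\theta_{b-1}(\bar\kappa_i,x_i).
\]
Let $z(i)$ be the number of zeros of $\kappa$ to the left of column $i$,
so that $m_\ell=e_\ell(i)-z(i)$. Comparing with \eqref{eq:W}, we obtain
\[
S_\mu^\kappa=t^{\,\sum_{i:\,\mu_i=0}e_0(i)\,-\,\sum_{i}z(i)}\;W_\mu^\kappa .
\]
Now $e_0(i)$ is the number of zeros of $\mu$ to the left of column $i$. If
$\mu$ has $h$ zeros, the first sum in the exponent is thus $\binom h2$,
and the second is $\binom h2+\inv\kappa$.
\end{proof}

\begin{example}
Let $\mu=(0,1,1)$ and $\kappa=(1,1,0)$. Two layers have a strand from
column $1$ to column $3$ and a trivial pairing in column $2$; together
they weigh $c(1-t)(x_2-c)$. The third layer has two strands, both starting
at negative balls, and weighs $c^2(1-t)^2$. The sum is
$(x_2-tc)(c-tc)=W_\mu^\kappa$.
\end{example}

\subsection{Conclusion of the proof}
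The last step is to remove the bottom of a queue, as in
\cite[Lemma 3.2]{CMW} and \cite[Lemma 5.6]{BDW}. Let $a_\kappa^\rho$ be
the total pairing weight of the classic layers that have $\kappa$ as row
$1$ and $\rho$ as row $2$. This is an element of $\QQ(q,t)$, and it equals
$1$ if $\rho$ has no balls. Let $\rho^-$ be obtained from $\rho$ by
subtracting $1$ from each nonzero entry.

\begin{lem}\label{lem:peel}
Let $\mu$ be a nonzero composition and $\kappa\in S_n(\mu)$. With $\rho$
ranging over $S_n(\mu^{(2)})$, we have
\[
F_\kappa/x_\kappa=\sum_\rho a_\kappa^\rho\,F_{\rho^-}
\qquad\text{and}\qquad
F^*_\mu=\sum_{\kappa\in S_n(\mu)}S_\mu^\kappa
\sum_\rho a_\kappa^\rho\;q^{|\rho^-|}F^*_{\rho^-}(x/q).
\]
\end{lem}

\begin{proof}
Take the part of a queue that starts at row $2$, and let $\rho$ be that
row. Lower all row numbers, and the absolute values of all labels, by one.
The result is an arbitrary queue of type $\rho^-$, signed if the original
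one was. Its pairing weights are unchanged, since the order of the labels
and the differences $a-r$ are unchanged. This proves the first identity.

In the signed case, the discarded part consists of a signed layer and a
classic layer that ignores the signs. These account for $S_\mu^\kappa$ and
$a_\kappa^\rho$. There remain $|\rho^-|$ balls in primed rows. The old
weight of each, $x_i$ or $-c\,q^{r-1}$, is $q$ times its new weight
evaluated at $x/q$. This proves the second identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove $F^*_\mu=f^*_\mu$ by induction on the largest entry of $\mu$.
Both sides are $1$ if $\mu=(0,\dots,0)$. Otherwise, the induction
hypothesis and Lemma~\ref{lem:Psi} give $F^*_{\rho^-}=\Psi F_{\rho^-}$ for
each $\rho$ in Lemma~\ref{lem:peel}. The inner sum in the second identity
of that lemma is therefore
\[
\sum_\rho a_\kappa^\rho\,\hPsi F_{\rho^-}
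=\hPsi(F_\kappa/x_\kappa)=t^{\inv\kappa}g_\kappa .
\]
Using Proposition~\ref{prop:product} and then
Theorem~\ref{thm:recursion}, we get
\[
F^*_\mu=\sum_{\kappa\in S_n(\mu)}S_\mu^\kappa\,t^{\inv\kappa}g_\kappa
=\sum_{\kappa\in S_n(\mu)}W_\mu^\kappa\,g_\kappa=f^*_\mu .
\]
Summing over $\mu\in S_n(\lambda)$ gives $Z^*_\lambda=P^*_\lambda$, by
Lemma~\ref{lem:Psi}.
\end{proof}

\end{document}
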